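\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\def\r{{\mathbb R}}
\def\z{{\mathbb Z}}
\def\p{{\mathbb P}}
\def\bP{{\bf P}}
\def\one{{\bf 1}}
\def\cD{{\cal D}}
\def\cL{{\cal L}}
\def\cE{{\cal E}}
\def\eps{\varepsilon}
\def\dv{\mathop{\rm div}}
\def\dist{\mathop{\rm dist}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\qed}{\hspace*{\fill}$\Box$\medskip}

\title{The Einstein relation for reversible random walks:\\ a counterexample and the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Einstein relation can fail for random walk among stationary, mixing conductances on $\z^d$, $d\ge2$, even if all conductances are arbitrarily close to $1$. We also find where the failure begins. If the conductances are approximated in $L^1$, with error $r^{-\gamma}$, by functions of range $r$ of an i.i.d.\ field, then the relation holds when $\gamma>d-1$, while counterexamples exist for every $\gamma<d-1$.
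\end{abstract}

\section{Introduction}

Let $d\ge2$, and let $\omega$ be a stationary ergodic field of conductances on the nearest-neighbor edges of $\z^d$, with values in $[\Lambda^{-1},\Lambda]$. We write $\omega_i(x)=\omega(x,x+e_i)$, denote the shifts by $\tau_x$, and use $\bP$ and $\av{\cdot}$ for the law of the medium and its expectation. Given a force $\lambda\in\r^d$, consider the continuous-time walk $\{X_t\}_{t\ge0}$ with generator
\begin{equation}\label{gen}
\cL f(x)=\sum_{|z|=1}\omega(x,x+z)\,e^{\lambda\cdot z/2}\big(f(x+z)-f(x)\big).
\end{equation}
It is reversible for the measure $e^{\lambda\cdot x}$. Its law from $x$ is $P_{x,\omega}$, and $\p^\lambda=\av{P_{0,\omega}}$ is the annealed law.

For $\lambda=0$ the walk satisfies an invariance principle \cite{DFGW,SS}, with covariance matrix $\cD$ given by
\begin{equation}\label{var}
\tfrac12\,w\cdot\cD w=\inf_{\varphi\in L^2(\bP)}\sum_{i=1}^d\big\langle\omega_i(0)\,(w_i+\varphi\circ\tau_{e_i}-\varphi)^2\big\rangle .
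\end{equation}
When $X_t/t$ has a deterministic limit $v(\lambda)$, the {\it Einstein relation} is the statement
\begin{equation}\label{ER}
v(\lambda)=\tfrac12\cD\lambda+o(|\lambda|),\qquad\lambda\to0 .
\end{equation}
It is commonly expected to hold for reversible motions that are diffusive in equilibrium; see \cite{GGN,GMM} for discussions. Our first result shows that this expectation is wrong, even for uniformly elliptic, mixing media.

Call $\omega$ a {\it factor of i.i.d.} if it is a measurable, shift-equivariant function of an i.i.d.\ field $\xi=\{\xi_x\}_{x\in\z^d}$. Such a field is mixing. For a bounded function $f$ of $\xi$, put
$$
f_r=\av{f\mid \xi_x,\ |x|\le r},\qquad a_f(r)=\av{|f-f_r|},\qquad a(r)=\max_i a_{\omega_i(0)}(r).
$$
The function $a$ measures the dependence in the medium. For instance, covariances at distance $3r$ are $O(a(r))$. Let $\one=(1,\dots,1)$.

\begin{theorem}[Failure of the Einstein relation]\label{theo-fail}
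Let $d\ge2$, $\delta,\zeta\in(0,1/2]$ and $\kappa\in[1-\delta/2,1+\delta/2]^d$. There is a factor of i.i.d.\ $\omega$ with the following properties.
\begin{itemize}
\item[(i)] $1-\delta\le\omega\le1+\delta$, $\ \bP(\omega_i(0)\ne1)\le\zeta$ for all $i$, and $(1-\zeta)I\le\frac12\cD\le(1+\zeta)I$.
\item[(ii)] $a(r)\le Cr^{-(d-1)}(\log r)^C$ for all $r\ge2$.
\item[(iii)] For every $h>0$, under the force $\lambda=h\one$,
$$\lim_{t\to\infty}X_t/t=2\sinh(h/2)\,\kappa,\qquad \p^\lambda\mbox{-a.s.}$$
\end{itemize}
There is also a factor of i.i.d.\ satisfying (i) and (ii) for which, for every $h>0$, almost surely neither $X_t/t$ nor $X_t/|X_t|$ converges.
\end{theorem}

In (iii) the velocity exists and is analytic in $h$. Its derivative at $0$ is $\kappa$, whereas \eqref{ER} predicts a vector within $\zeta\sqrt d$ of $\one$. If $\kappa$ is not parallel to $\one$ and $\zeta$ is small, even the predicted {\it direction} is wrong. The example therefore applies equally to the discrete-time and constant-speed walks, which are time changes of $X$ and whose diffusivities are scalar multiples of $\cD$.

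Lebowitz and Rost \cite{LR} proved a weak form of \eqref{ER} in great generality, in which the walk is observed only up to times of order $|\lambda|^{-2}$. Theorem \ref{theo-fail} shows that this form does not determine the long-time response. In one dimension, the relation holds for general ergodic conductances \cite{LD}. In higher dimensions, it was proved by Komorowski and Olla \cite{KO} for a class of two-valued i.i.d.\ conductances, by Gantert, Guo and Nagel \cite{GGN} for uniformly elliptic i.i.d.\ conductances, and by Gantert, Mathieu and Piatnitski \cite{GMP} for diffusions in media with finite range of dependence. In the latter setting, Mathieu and Piatnitski \cite{MP} analyzed the steady states, and Bou-Rabee and Xu \cite{BX} recently obtained a rate of convergence. The proofs in \cite{GGN,GMP,BX} use regeneration times, which rely on the finite range of dependence.

Ben Arous, Hu, Olla and Zeitouni \cite{BHOZ} showed, on Galton--Watson trees, that the relation can survive traps of unbounded depth. The failures known to us come either from a lack of reversibility \cite{Lou2}, or from traps so frequent that the speed vanishes for every bias, as on the three-dimensional interlacement set \cite{FP}. Neither cause is present in Theorem \ref{theo-fail}. There, the force itself steers the walk into a sparse network of channels, which has almost no effect on the diffusivity.

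A network with one strand through each cube of side $r$ has density about $r^{-(d-1)}$. Our second result shows that once the dependence is too weak to build such networks, the relation holds. Recall that a factor is {\it finitary} if there is an a.s.\ finite radius $R$ such that the event $\{R\le r\}$, and on it the values $\omega_i(0)$, are determined by $\{\xi_x\}_{|x|\le r}$.

\begin{theorem}[Einstein relation]\label{theo-hold}
Let $\omega$ be a uniformly elliptic factor of i.i.d. Assume that $a(r)\le Cr^{-\gamma}$ for some $\gamma>d-1$, or that the factor is finitary. Then there is a deterministic function $\varrho(\lambda)=o(|\lambda|)$ such that, for all small $\lambda\neq0$,
\begin{equation}\label{ER2}
\limsup_{t\to\infty}\Big|\frac{X_t}t-\frac12\cD\lambda\Big|\le\varrho(\lambda),\qquad\p^\lambda\mbox{-a.s.}
\end{equation}
In particular, \eqref{ER} holds whenever the velocity exists.
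\end{theorem}

Thus $d-1$ is the critical exponent. In the finitary case no moment of $R$ is needed. By \cite{BS}, this case covers conductances that are local functions of a ferromagnetic nearest-neighbor Ising model, whenever the Gibbs measure is unique.

\begin{remark}
Theorem \ref{theo-hold} controls all limit points of $X_t/t$. We do not prove that, under its assumptions, there is only one for fixed $\lambda$. We also do not decide the case $\gamma=d-1$ without logarithmic corrections.
\end{remark}

The paper is organized as follows. Section \ref{sec-env} shows, for any ergodic medium and without regeneration times, that \eqref{ER2} holds as soon as the environment seen by the walk approaches $\bP$ in the zero-force limit. Section \ref{sec-hold} verifies this condition under the assumptions of Theorem \ref{theo-hold}. Section \ref{sec-fail} contains the counterexample, and uses only Lemma \ref{lem-q} from the earlier sections. Guiding a walk along a stationary forest is an idea that goes back to the counterexamples to the zero-one law of Zerner and Merkl \cite{ZM} and of Bramson, Zeitouni and Zerner \cite{BZZ}. In those examples the drift is built into the medium. Here the medium is reversible, and it has to turn an arbitrarily weak external force into confinement.

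\section{The environment process, and a criterion for the Einstein relation}\label{sec-env}

Throughout, $\eps=|\lambda|>0$. In this section the constants $c,C$ depend only on $d$, $\Lambda$ and an upper bound on $\eps$. The jump rates are bounded, so there is a constant $C_0$ such that
\begin{equation}\label{jumps}
P_{x,\omega}(\mbox{more than $C_0t$ jumps in $[0,t]$})\le Ce^{-t}.
\end{equation}
We set $B_t=\{x\in\z^d:|x|\le C_0t\}$.

\subsection{Quenched estimates}

A {\it flow} is an antisymmetric function $F$ on oriented edges. We write
$$\dv F(x)=\sum_{|z|=1}F(x,x+z),\qquad |F|^2(x)=\sum_{|z|=1}F(x,x+z)^2 .$$
The following lemma is an application of Davies' method \cite{Dav}. An estimate of the type \eqref{flow}, with $|F|$ replaced by its supremum, appears in \cite{MP}.

\begin{lemma}\label{lem-q}
For every $\omega$, the kernel $p_t(x,y)=P_{x,\omega}(X_t=y)$ satisfies
\begin{align}
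p_t(x,y)&\le\exp\big(\lambda\cdot(y-x)/2-c\eps^2t\big),\label{gap}\\
p_t(x,y)&\le\exp\big(-\eps|y-x|+C\eps^2t\big).\label{far}
\end{align}
Further, for every bounded flow $F$ and every $\beta>0$, $P_{0,\omega}$-a.s.\ for all large $t$,
\begin{equation}\label{flow}
\Big|\int_0^t\dv F(X_s)\,ds\Big|\le C\eps\Big(\beta t+\frac1\beta\int_0^t|F|^2(X_s)\,ds\Big).
\end{equation}
\end{lemma}

\noindent{\bf Proof:} For $f\in\ell^2(\z^d)$, let
$$\cE_\lambda(f)=\sum_{x,i}\omega_i(x)\big(e^{\lambda_i/4}f(x)-e^{-\lambda_i/4}f(x+e_i)\big)^2 .$$
The triangle inequality gives
\begin{equation}\label{forms}
\cE_\lambda(f)\ge c\eps^2\|f\|_2^2,\qquad \cE_\lambda(f)\ge\tfrac12\cE_0(f)-C\eps^2\|f\|_2^2 .
\end{equation}
Let $U$ be a bounded function on $\z^d$, and let $\psi\in\r^d$ with $|\psi|\le\eps$. The matrix $A(x,y)=e^{\psi\cdot(y-x)}(\cL+U)(x,y)$ is bounded on $\ell^2(\z^d)$, and
$$(f,Af)=\sum_xUf^2-\cE_\lambda(f)+2\sum_{x,i}\omega_i(x)\big(\cosh(\psi_i+\lambda_i/2)-1\big)f(x)f(x+e_i).$$
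The entries of $e^{tA}$ are at most $\|e^{tA}\|\le\exp(t\sup_{\|f\|_2=1}(f,Af))$. By the Feynman--Kac formula, $E_{x,\omega}[e^{\int_0^tU(X_s)ds};X_t=y]$ is therefore at most
\begin{equation}\label{FK}
\exp\Big(-\psi\cdot(y-x)+Ct|\psi+\lambda/2|^2+t\sup_{\|f\|_2=1}\Big\{\sum_xUf^2-\cE_\lambda(f)\Big\}\Big).
\end{equation}
Take $U=0$. The choice $\psi=-\lambda/2$ gives \eqref{gap}, and the choice of $\psi$ of length $\eps$ along $y-x$ gives \eqref{far}.

Now take $\psi=0$ and $U=\alpha\dv F-\Lambda\alpha^2|F|^2$, with $\alpha=\pm\eps/\beta$. On each edge $\{x,y\}$,
$$\alpha F(x,y)\big(f(x)^2-f(y)^2\big)\le\tfrac12\omega(x,y)\big(f(x)-f(y)\big)^2+\Lambda\alpha^2F(x,y)^2\big(f(x)^2+f(y)^2\big).$$
Hence $\sum Uf^2\le\frac12\cE_0(f)$, and by \eqref{forms} the bound \eqref{FK} is at most $e^{C\eps^2t}$. Summing over $y\in B_t$ and using \eqref{jumps}, we get
$$P_{0,\omega}\Big(\int_0^tU(X_s)\,ds\ge(C+1)\eps^2t\Big)\le|B_t|e^{-\eps^2t}+Ce^{-t}.$$
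The Borel--Cantelli lemma along integer times, and the boundedness of $U$, give \eqref{flow}. \qed

We identify a function $f$ of the medium with the stationary field $x\mapsto f(\tau_x\omega)$, and likewise for functions of $\xi$. For a bounded random field $g$, define the seminorm
$$[g]_\lambda=\mathop{\rm ess\,sup}_{\p^\lambda}\ \limsup_{t\to\infty}\frac1t\Big|\int_0^tg(X_s)\,ds\Big| .$$
For an integer $\ell\ge1$, let $\bar g(x)=\ell^{-d}\sum_{y\in\{0,\dots,\ell-1\}^d}g(x+y)$. Each difference $g(\cdot+y+e_i)-g(\cdot+y)$ is the divergence of a flow bounded by $\|g\|_\infty$. By telescoping, $g-\bar g=\dv F$ with $\|F\|_\infty\le C\ell\|g\|_\infty$. So \eqref{flow} with $\beta=\ell$ yields
\begin{equation}\label{smooth}
[g-\bar g]_\lambda\le C\eps\ell\qquad\mbox{whenever }|g|\le1 .
\end{equation}

\subsection{The criterion}

A function of $\omega$ is {\it local} if it depends on finitely many edges. The next proof approximates the drift of the walk by terms that can be controlled through \eqref{flow}. This is in the spirit of Loulakis' treatment of the tagged particle \cite{Lou}.

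\begin{proposition}\label{prop-crit}
Let $\omega$ be stationary, ergodic and uniformly elliptic. Assume that
\begin{equation}\label{S}
\lim_{\lambda\to0}\,[f-\av f]_\lambda=0\qquad\mbox{for every Lipschitz local function }f .
\end{equation}
Then \eqref{ER2} holds.
\end{proposition}

\noindent{\bf Proof:} Let $\nabla_i\varphi=\varphi\circ\tau_{e_i}-\varphi$. These are commuting normal operators on $L^2(\bP)$. Fix a unit vector $w$. The infimum in \eqref{var} is attained at some $\chi$ in the $L^2$ closure of the set of gradients $(\nabla_i\varphi)_i$. The field $G_i=\omega_i(0)(w_i+\chi_i)$ satisfies
$$\sum_i\nabla_i^*G_i=0,\qquad\av G=\tfrac12\cD w .$$
Put $N=\sum_j\nabla_j^*\nabla_j$ and $S^s_{ij}=(s+N)^{-1}(\nabla_jG_i-\nabla_iG_j)$ for $s>0$. Then $S^s$ is antisymmetric in $i,j$, and
$$\sum_j\nabla_j^*S^s_{ij}=(s+N)^{-1}NG_i\ \longrightarrow\ G_i-\av{G_i}\qquad\mbox{in }L^2,\quad s\to0,$$
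because ergodicity makes the kernel of $N$ consist of constants.

Fix $\beta>0$. Lipschitz local functions are dense in $L^2(\bP)$. We can therefore find such functions $\varphi$ and $S_{ij}=-S_{ji}$ for which, with
$$\tilde G_i=\omega_i(0)(w_i+\nabla_i\varphi),\qquad J_i=\tfrac12(\cD w)_i+\sum_j\nabla_j^*S_{ij},\qquad F_i=\tilde G_i-J_i,$$
we have $\sum_i\av{F_i^2}\le\beta^2$. View $F$ as a flow by setting $F(x,x+e_i)=F_i(\tau_x\omega)$, and likewise for $J$ and $\tilde G$. The antisymmetry of $S$ gives $\dv J=0$ identically.

Let $H(x)=w\cdot x+\varphi(\tau_x\omega)$. Expanding the exponential in \eqref{gen},
$$\cL H=\dv F+\lambda\cdot V+O(\eps^2),\qquad V_i=\tfrac12\big(\tilde G_i+\tilde G_i\circ\tau_{-e_i}\big),$$
with an error that is uniform once $\varphi$ is fixed. The functions $V_i$ and $|F|^2$ are Lipschitz and local, with $|\av V-\frac12\cD w|\le\beta$ and $\av{|F|^2}\le2\beta^2$. By \eqref{flow} and \eqref{S},
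$$\limsup_{\lambda\to0}\ \eps^{-1}\big[\cL H-\tfrac12w\cdot\cD\lambda\big]_\lambda\le C\beta .$$
The martingale $H(X_t)-\int_0^t\cL H(X_s)\,ds$ has bounded jumps at bounded rate, so it is a.s.\ $o(t)$. Also $H(x)-w\cdot x$ is bounded. Since $\beta$ and $w$ are arbitrary, \eqref{ER2} follows. \qed

\section{Weak dependence: proof of Theorem \ref{theo-hold}}\label{sec-hold}

We deduce \eqref{S} from the following statement, in which nothing is assumed about the dependence of $\omega$ itself.

\begin{proposition}\label{prop-avg}
Let $\omega$ be a uniformly elliptic factor of $\xi$. Let $f$ be a bounded function of $\xi$ with $a_f(r)\le Cr^{-\gamma}$ for some $\gamma>d-1$. Then $[f-\av f]_\lambda\le C/\log(1/\eps)$ for all small $\eps$.
\end{proposition}

Constants in this section may depend on $f$ and $\gamma$. They depend on $\eps$ only when written $c_\eps,C_\eps$. Fix $b>0$ such that
\begin{equation}\label{b}
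(3d+4)b\le\gamma-(d-1),\qquad(2d+2)b\le\tfrac13,\qquad(1-2b)\gamma>d-1 .
\end{equation}
We take $\eps$ small and use the two lengths
$$\ell=\lceil\eps^{-1+b}\rceil,\qquad L_*=\eps^{-1-b}.$$
A bar always denotes the average at scale $\ell$.

\subsection{Time spent on a sparse field}

The next lemma bounds the time that the walk collects from a sparse field of range $L$, however the medium is correlated with that field. The exponent $d-1$ appears because a ballistic path crosses a cube of volume $L^d$ in a time proportional to $L$. The counting step is a simple case of the greedy lattice animal bounds of \cite{CGGK}.

\begin{lemma}\label{lem-sparse}
Let $L\ge L_*$ and $T=L/\eps$. Let $g$ be a stationary field with values in $[0,1]$, such that $g(x)$ is a function of $\{\xi_y\}_{|y-x|\le3L}$ and
\begin{equation}\label{sparse}
\eps^{-(d+1)b}(\eps L)^{d-1}\av g\le CL^{-b}.
\end{equation}
Then there are random variables $W(x)$, with $\bP(W(x)>u)\le Ce^{-u}$ for all $u\ge0$, such that for all $x$ and all $t\ge T$,
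$$E_{x,\omega}\int_0^t\bar g(X_s)\,ds\le\frac{Ct}{\log L}+CT\,W(x).$$
\end{lemma}

\noindent{\bf Proof:} For $\rho\ge L_*$ we have $\eps\rho\ge\rho^{b/(1+b)}$, so $e^{\eps\rho}$ dominates any fixed power of $\rho$ when $\eps$ is small. Hence \eqref{gap} shows that, for a cube $Q$ of side $\rho\ge L_*$ and $x\in Q$,
\begin{equation}\label{leave}
P_{x,\omega}(X_s\in Q)\le e^{-c\eps^2s}\qquad\mbox{for }s\ge C\rho/\eps .
\end{equation}
By the strong Markov property, from any starting point, the expected total time in $Q$ is at most $C\rho/\eps$. In particular, the expected total time in a cube of side $\ell$ is at most $C\eps^{-2-b}$. Expanding the average $\bar g$, we get for every $A\subset\z^d$
\begin{equation}\label{mass}
E_{x,\omega}\int_0^\infty(\bar g1_A)(X_s)\,ds\le C\eps^{d-2-(d+1)b}\sum_{y:\,\dist(y,A)\le d\ell}g(y).
\end{equation}
Similarly, summing \eqref{far} over $y$ gives a constant $C_1$ such that
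\begin{equation}\label{near}
\sup_{s\le T}P_{x,\omega}(|X_s-x|>C_1L)\le C/L,\qquad E_{x,\omega}|X_T-x|\le CL .
\end{equation}

Partition $\z^d$ into cubes of side $\lceil L\rceil$. For such a cube $Q$, set
$$M(Q)=\eps^{d-1-(d+1)b}L^{-1}\sum_{y:\,\dist(y,Q)\le(C_1+d)L}g(y),$$
and call $Q$ {\it bad} if $M(Q)>L^{-b/2}$. If $x$ lies in a cube that is not bad, then \eqref{mass} and \eqref{near} give
\begin{equation}\label{good}
E_{x,\omega}\int_0^T\bar g(X_s)\,ds\le CTL^{-b/2}.
\end{equation}
By \eqref{sparse} and Markov's inequality, a cube is bad with probability at most $CL^{-b/2}\le L^{-b/4}$. Whether it is bad depends only on $\xi$ within distance $CL$ of it. So any $j$ given cubes are all bad with probability at most $L^{-cj}$. Define
$$W(x)=\sup_{\cal A}\Big(\#\{\mbox{bad cubes in }{\cal A}\}-\frac{C_2|{\cal A}|}{\log L}\Big)^+,$$
where $\cal A$ ranges over finite connected sets of cubes containing the cube of $x$. There are at most $C^n$ such sets with $n$ cubes, and each has $2^n$ subsets. Only sets with $n>u$ can make $W(x)>u$. Therefore, for $C_2$ large,
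$$\bP(W(x)>u)\le\sum_{n>u}(2C)^ne^{-cC_2n}\le Ce^{-u}.$$

Let $n=\lceil t/T\rceil$. By \eqref{near}, the cubes containing $X_0,X_T,\dots,X_{(n-1)T}$ lie in a connected set of cubes whose quenched expected size is at most $Cn$. So the expected number of distinct bad cubes among them is at most $Cn/\log L+W(x)$. By \eqref{leave}, once the chain $\{X_{jT}\}_j$ has entered a cube, it makes at most $C$ visits to it on average. Consequently,
$$E_{x,\omega}\#\{j<n:X_{jT}\mbox{ is in a bad cube}\}\le Cn/\log L+CW(x).$$
For these $j$, bound the integral of $\bar g$ over $[jT,(j+1)T]$ by $T$. For the others use \eqref{good}. Since $nT\le2t$, the lemma follows. \qed

\subsection{Summation over scales}

\noindent{\bf Proof of Proposition \ref{prop-avg}:} We may assume $0\le f\le1$. Put $\Psi=|\bar f-\av f|$. Applying \eqref{smooth} to $f$ and then to $\Psi$, we get
$$[f-\av f]_\lambda\le C\eps^b+[\bar\Psi]_\lambda .$$
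Let $r_0=\eps^{-1/2}$ and $r_{k+1}=r_k^{1+b}$, and define the fields
$$g_*=\big|\overline{f_{r_0}}-\av f\big|,\qquad g_k=\overline{|f_{r_{k+1}}-f_{r_k}|},\qquad g^K=\overline{|f-f_{r_K}|}.$$
For every $K$,
\begin{equation}\label{split}
\bar\Psi\le Y_K+\overline{g^K},\qquad\mbox{where}\quad Y_K=\min\Big(1,\ \bar g_*+\sum_{k<K}\bar g_k\Big).
\end{equation}

Lemma \ref{lem-sparse} applies to $g_*$ with $L=L_*$. Indeed, a variance bound gives $\av{g_*}\le C(r_0/\ell)^{d/2}\le C\eps^{1/3}$, so \eqref{sparse} follows from the second condition in \eqref{b}. The lemma also applies to $g_k$, with $L=L_k:=\max(L_*,r_{k+1})$. Indeed,
$$\av{g_k}\le Cr_k^{-\gamma},\qquad\eps^{-1}\le r_k^2,\qquad\eps L_k\le r_k^{1+b},\qquad L_k\le r_k^3,$$
so \eqref{sparse} follows from the first condition in \eqref{b}. Note that
$$\frac1{\log L_*}+\sum_{k\ge0}\frac1{\log L_k}\le\frac C{\log(1/\eps)} .$$

Now fix $\eps$, let $t$ be large, and let $K$ be the first index with $r_K\ge t^{1-2b}$. Then $r_K\le t^{1-b}$ and $K\le C\log t$. Outside an event of $\bP$-probability $Ct^d(\log t)e^{-(\log t)^2}$, all the variables $W(x)$, $x\in B_t$, attached to $g_*,g_0,\dots,g_{K-1}$ are at most $(\log t)^2$. In that case, with $t'=t^{1-b/2}$, Lemma \ref{lem-sparse} gives for all $x\in B_t$
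$$E_{x,\omega}\int_0^{t'}Y_K(X_s)\,ds\le\frac{Ct'}{\log(1/\eps)}+C_\eps t^{1-b}(\log t)^3\le\frac{C't'}{\log(1/\eps)} .$$
Cut $[0,t]$ into intervals of length $t'$. Azuma's inequality and \eqref{jumps} then yield
$$P_{0,\omega}\Big(\int_0^tY_K(X_s)\,ds>\frac{2C't}{\log(1/\eps)}\Big)\le\exp(-c_\eps t^{b/2})+Ce^{-t}.$$

It remains to treat the last term of \eqref{split}. By \eqref{gap} and the strong Markov property, the expected total time at any one site is at most $C_\eps$. Hence the annealed expectation of $\int_0^t\overline{g^K}(X_s)\,ds$ is at most
$$C_\eps|B_t|\,a_f(r_K)+Cte^{-t}\le C_\eps t^{d-(1-2b)\gamma}.$$
The exponent is less than $1$ by \eqref{b}. Altogether, for some $c>0$,
$$\p^\lambda\Big(\int_0^t\bar\Psi(X_s)\,ds>\frac{3C't}{\log(1/\eps)}\Big)\le C_\eps t^{-c}.$$
Apply the Borel--Cantelli lemma along $t_j=j^{2/c}$. Since $t_{j+1}/t_j\to1$ and $0\le\bar\Psi\le1$, we obtain $[\bar\Psi]_\lambda\le3C'/\log(1/\eps)$. \qed

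\noindent{\bf Proof of Theorem \ref{theo-hold}:} Let $f$ be a Lipschitz local function of $\omega$. Up to a factor $2$, $f_r$ is the best $L^1$ approximation of $f$ by a function of $\{\xi_x\}_{|x|\le r}$. So if $a(r)\le Cr^{-\gamma}$, then also $a_f(r)\le Cr^{-\gamma}$, and Proposition \ref{prop-avg} gives \eqref{S}.

If the factor is finitary, then for every $\beta>0$ there are bounded functions $f^-\le f\le f^+$ of finitely many $\xi_x$ with $\av{f^+-f^-}\le\beta$. To get them, set $f^\pm=f$ when the relevant radii are at most a large $r$, and $f^\pm=\pm\|f\|_\infty$ otherwise. Proposition \ref{prop-avg} applies to $f^\pm$, and \eqref{S} follows again. In both cases Proposition \ref{prop-crit} completes the proof. \qed

\section{Drift along channels: proof of Theorem \ref{theo-fail}}\label{sec-fail}

Fix a sequence $\kappa^{(m)}\in[1-\delta/2,1+\delta/2]^d$ with $\kappa^{(m+1)}-\kappa^{(m)}\to0$. We build a network of channels at each level $m\ge m_0$, where $m_0\ge4/\delta^2$ is a large constant. Inside a channel of level $m$, the conductance in direction $i$ is close to $\kappa_i^{(m)}$. It is slightly larger where a step in direction $e_i$ leads towards the center of the channel. Under the force $h\one$, this produces an inward drift.

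\subsection{The medium}

Set
$$L_m=2^{2^m},\qquad q_m=4^mL_m^{-d},\qquad\theta_m=\exp(-4^m).$$
Let $\xi_x=(\xi_x^m)_{m\ge m_0}$, where all the $\xi^m_x$ are independent and $\xi_x^m$ is Bernoulli with parameter $q_m$. Call $x$ an {\it $m$-seed} if $\xi_x^m=1$. Let $S_m$ consist of the $m$-seeds, together with all sites that have no $m$-seed within distance $L_m$. Every point of $\r^d$ is within $2L_m$ of $S_m$, and
$$\bP(0\in S_m)\le q_m+e^{-c4^m}\le Cq_m .$$

For $y\in S_m$, let $y'$ be the point of $S_m$ closest to $y+m^2L_m\kappa^{(m)}$, with ties broken lexicographically. Let $\Gamma_m\subset\r^d$ be the union of the segments $[y,y']$, $y\in S_m$. This network has no dead ends, and each segment has direction $\kappa^{(m)}$ up to an error $2/m^2$. Following the network forward from the point closest to $x$, we find
\begin{equation}\label{forward}
\dist(x+s\kappa^{(m)},\Gamma_m)\le\dist(x,\Gamma_m)+2s/m^2,\qquad x\in\r^d,\ s\ge0 .
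\end{equation}
Fix a smooth probability density $\phi$ supported in the unit ball, and define
$$\Phi_m=\big(m^{-d}\phi(\cdot/m)\big)*\exp\big(-\dist(\cdot,\Gamma_m)/m\big),\qquad\Delta_m=\sum_i\kappa_i^{(m)}\partial_i^2 .$$

\begin{lemma}\label{lem-Phi}
With $C$ depending only on $d$ and $\phi$, the following hold.
\begin{itemize}
\item[(a)] $e^{-1}\le\Phi_m\,e^{\dist(\cdot,\Gamma_m)/m}\le e$, $\ |\nabla\log\Phi_m|\le1/m$, and the derivatives of $\Phi_m$ of order $j\le3$ are bounded by $Cm^{-j}\Phi_m$.
\item[(b)] $\kappa^{(m)}\cdot\nabla\Phi_m\ge-2m^{-3}\Phi_m$.
\item[(c)] $\Delta_m\Phi_m\ge\Phi_m/(4m^2)$ wherever $\Phi_m\le e^{-6d-1}$.
\end{itemize}
\end{lemma}

\noindent{\bf Proof:} Let $\Phi^0=\exp(-\dist(\cdot,\Gamma_m)/m)$. Its logarithm is $1/m$-Lipschitz, which gives (a). By \eqref{forward}, $\Phi^0(x+s\kappa^{(m)})\ge e^{-2s/m^3}\Phi^0(x)$ for $s\ge0$. This inequality is preserved by convolution, which gives (b).

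For (c), let $\varphi_y(x)=e^{-|x-y|/m}$. Since $1/2\le\kappa_i^{(m)}\le3/2$,
$$\Delta_m\varphi_y\ge\Big(\frac1{2m^2}-\frac{3(d-1)}{2m|x-y|}\Big)\varphi_y\ge\frac{\varphi_y}{4m^2}\qquad\mbox{for }|x-y|\ge6(d-1)m .$$
The maximum of finitely many subsolutions is a subsolution in the sense of distributions, and $\Phi^0=\sup_{y\in\Gamma_m}\varphi_y$ is an increasing limit of such maxima. So $\Delta_m\Phi^0\ge\Phi^0/(4m^2)$ in the sense of distributions on the set $\{\dist(\cdot,\Gamma_m)>6(d-1)m\}$. After convolution, the inequality holds pointwise at distance at least $6dm$ from $\Gamma_m$. By (a), this region contains $\{\Phi_m\le e^{-6d-1}\}$. \qed

The {\it channels of level $m$} form the set
$$Z_m=\{x\in\z^d:\Phi_m(x)\ge\theta_m\}.$$
By Lemma \ref{lem-Phi}(a), $Z_m$ contains $S_m$ and lies within distance $m(4^m+1)$ of $\Gamma_m$. Counting the sites near each segment and using stationarity,
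\begin{equation}\label{dens}
\bP(0\in Z_m)\le Cq_m\cdot m^2L_m\cdot(m4^m)^{d-1}\le L_m^{-(d-1)}(\log L_m)^C .
\end{equation}
So a.s.\ each site belongs to finitely many $Z_m$. The {\it level} of an edge is the largest $m$ for which one of its endpoints is in $Z_m$. We define
\begin{equation}\label{omega}
\omega_i(x)=\kappa_i^{(m)}+m^{1/2}\,\partial_i\log\Phi_m(x)\qquad\mbox{if $\{x,x+e_i\}$ has level $m$},
\end{equation}
and $\omega_i(x)=1$ if the edge has no level. The last term in \eqref{omega} is at most $m^{-1/2}\le\delta/2$ in absolute value. We write $\omega^{(M)}$ for the field defined in the same way using only the levels $m\le M$.

\medskip
\noindent{\bf Proof of (i) and (ii):} The field $\omega$ is a factor of $\xi$ with values in $[1-\delta,1+\delta]$. By \eqref{dens}, $\bP(\omega_i(0)\ne1)\le\zeta$ if $m_0$ is large. Taking $\varphi=0$ in \eqref{var} for the upper bound, and using the Cauchy--Schwarz inequality for the lower bound,
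$$\sum_i\frac{w_i^2}{\av{\omega_i(0)^{-1}}}\le\tfrac12\,w\cdot\cD w\le\sum_i\av{\omega_i(0)}w_i^2 .$$
This proves (i).

The value $\omega_i^{(M)}(0)$ is determined by $\xi$ within distance $CM^2L_M$ of the origin. Given a large $r$, let $M$ be maximal with $CM^2L_M\le r$. Then $M\le C\log r$, and $cr/(\log r)^2\le L_{M+1}\le r^2$. Hence by \eqref{dens}
$$a(r)\le C\sum_{m>M}\bP(0\in Z_m)\le Cr^{-(d-1)}(\log r)^C .$$
\qed

\subsection{A Lyapunov function}

From now on $\lambda=h\one$ with $h>0$ fixed, and constants may depend on $h$. Put $u=2\sinh(h/2)$ and $u'=\cosh(h/2)$.

\begin{lemma}\label{lem-lyap}
Let $m$ be large enough, depending on $h$, and let $f=1/\Phi_m$. If the conductances of all $2d$ edges at $x$ are given by the level $m$ formula \eqref{omega}, then
$$\cL f(x)\le-cm^{-2}f(x)+C .$$
\end{lemma}

\noindent{\bf Proof:} If $\Phi_m(x)>e^{-6d-1}$, then $f$ is bounded by a constant at $x$ and its neighbors, and there is nothing to prove. Otherwise let $G=\nabla\log\Phi_m(x)$. By Lemma \ref{lem-Phi}(a), the derivatives of $f$ of order $j\le3$ are $O(m^{-j}f)$, and $\omega_i(x-e_i)=\omega_i(x)+O(m^{-3/2})$. Taylor's formula gives
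$$\cL f(x)=u\,(\kappa^{(m)}+m^{1/2}G)\cdot\nabla f+u'\Delta_mf+O(m^{-5/2}f).$$
Now $\nabla f=-fG$ and $\Delta_mf\le f\,(3|G|^2-\Delta_m\Phi_m/\Phi_m)$. By parts (b) and (c) of Lemma \ref{lem-Phi},
$$\frac{\cL f(x)}{f(x)}\le\frac{2u}{m^3}-\big(um^{1/2}-3u'\big)|G|^2-\frac{u'}{4m^2}+\frac C{m^{5/2}} .$$
For large $m$, the right side is at most $-1/(8m^2)$. \qed

Where several channels meet, $G$ may vanish. The term coming from (c) still gives a strict inequality there, so we need no information on how the segments intersect.

\subsection{Capture, and the velocity}

Given a large $t$, define $n=n(t)$ by
$$L_n^{4d}\le t<L_{n+1}^{4d}=L_n^{8d}.$$
Fix an integer $J$ with $2^J>8d^2$, and set $M=n+J$ and $T=L_n^{2d}$. By \eqref{dens},
\begin{equation}\label{top}
\bP\big(\omega\ne\omega^{(M)}\mbox{ on some edge touching }B_t\big)\le Ct^dL_{M+1}^{-1/2}\le C/L_n .
\end{equation}
So only the levels up to $M$ matter before time $t$. Write $Z_{\ge m}=\bigcup_{m\le j\le M}Z_j$, with $Z_{\ge M+1}=\emptyset$. In the next two lemmas the walk moves in $\omega^{(M)}$, and $P_x$ denotes its quenched law.

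\begin{lemma}\label{lem-hold}
For all large $t$, every realization of the medium, and every $x\in Z_{\ge n}$,
$$P_x(X_s\in Z_{\ge n}\mbox{ for all }s\le t)\ge n^{-C}.$$
\end{lemma}

\noindent{\bf Proof:} For $n\le m\le M$, let $\pi_m$ be the infimum over $x\in Z_{\ge m}$ of $P_x(X_s\in Z_{\ge m}\mbox{ for all }s\le t)$. Put $\pi_{M+1}=1$. Since $M-n=J$ is a constant, it suffices to prove that $\pi_m\ge cm^{-2}\pi_{m+1}$.

Let $A$ be the set of sites that belong to $Z_{\ge m+1}$ or are adjacent to it. From a site of $A\cap Z_{\ge m}$, the walk either is already in $Z_{\ge m+1}$ or enters it at its first jump with probability at least $c$. So from such a site, it stays in $Z_{\ge m}$ for a time $t$ with probability at least $c\pi_{m+1}$.

Now let $x\in Z_m\setminus A$, and let $\sigma$ be the exit time from $Z_m\setminus A$. Lemma \ref{lem-lyap} applies at every site of this set. The function $f=1/\Phi_m$ is at most $1/\theta_m$ on $Z_m$, and exceeds $1/\theta_m$ outside $Z_m$. Apply Dynkin's formula, keeping the negative term of Lemma \ref{lem-lyap} only up to the first jump. This gives
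$$\theta_m^{-1}P_x(\sigma\le t,\ X_\sigma\notin Z_m)\le E_xf(X_{\sigma\wedge t})\le(1-cm^{-2})\theta_m^{-1}+Ct .$$
We have $t\theta_m\le2^{8d2^n}\exp(-4^n)=o(M^{-2})$. Hence, with probability at least $cm^{-2}/2$, either $\sigma>t$ or $X_\sigma\in A\cap Z_m$. The previous paragraph and the strong Markov property complete the proof. \qed

\begin{lemma}\label{lem-find}
With $\bP$-probability at least $1-Ce^{-cL_n}$, for all $x\in B_t$,
$$P_x(X\mbox{ hits }Z_{\ge n}\mbox{ by time }T+1)\ge c .$$
\end{lemma}

\noindent{\bf Proof:} Until it comes within distance $1$ of $Z_{\ge n}$, the walk can be coupled to agree with a walk $X'$ in $\omega^{(n-1)}$. By \eqref{gap} and \eqref{jumps}, $\one\cdot(X'_T-x)\ge cT$ except with probability $Ce^{-cT}$. In that case $X'$ visits at least $cT$ distinct sites by time $T$.

The $n$-seeds belong to $Z_n$ and are independent of $\omega^{(n-1)}$. So the annealed probability that $X'$ visits no $n$-seed by time $T$ is at most
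$$Ce^{-cT}+e^{-cTq_n}\le Ce^{-cL_n}.$$
Use Markov's inequality and a union bound over the at most $CL_n^{8d^2}$ sites of $B_t$. With the stated $\bP$-probability, from every $x\in B_t$ the walk $X$ comes within distance $1$ of $Z_{\ge n}$ by time $T$ with probability at least $1/2$. From there it enters $Z_{\ge n}$ within one unit of time with probability at least $c$. \qed

\noindent{\bf Proof of Theorem \ref{theo-fail}, conclusion:} Suppose the event of Lemma \ref{lem-find} holds, and stop the walk in $\omega^{(M)}$ when it leaves $B_t$. By that lemma and the Markov property, each excursion outside $Z_{\ge n}$ has conditional expected duration at most $CT$. By Lemma \ref{lem-hold}, each entrance into $Z_{\ge n}$ is the last one before time $t$ with conditional probability at least $n^{-C}$. So the expected time spent outside $Z_{\ge n}$ before time $t$ is at most
$$CTn^C\le t/L_n .$$

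We return to the walk in $\omega$. Call a time $s\le t$ {\it regular} if all edges at $X_s$ have their level in $[n,M]$. By the last display, Markov's inequality, \eqref{jumps} and \eqref{top},
$$\p^\lambda\big(\mbox{the non-regular times in $[0,t]$ have measure}>tL_n^{-1/2}\big)\le CL_n^{-1/2}\le Ct^{-1/(16d)} .$$
The $i$-th coordinate of the local drift of the walk at $x$ is
$$V_i(x)=\omega_i(x)e^{h/2}-\omega_i(x-e_i)e^{-h/2}.$$
At regular times $V(X_s)=u\kappa^{(n)}+o(1)$, uniformly as $t\to\infty$. This follows from \eqref{omega}, because $M-n$ is bounded and $\kappa^{(m+1)}-\kappa^{(m)}\to0$. Apply the Borel--Cantelli lemma along $t_j=j^{32d}$. Since $V$ is bounded and $t_{j+1}/t_j\to1$,
$$\frac1t\int_0^tV(X_s)\,ds-u\kappa^{(n(t))}\to0,\qquad\p^\lambda\mbox{-a.s.}$$
The martingale $X_t-\int_0^tV(X_s)\,ds$ is a.s.\ $o(t)$. We conclude that, for every $h>0$,
$$\lim_{t\to\infty}\Big(\frac{X_t}t-2\sinh(h/2)\,\kappa^{(n(t))}\Big)=0,\qquad\p^\lambda\mbox{-a.s.}$$

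The constant sequence $\kappa^{(m)}=\kappa$ gives (iii). For the last assertion of the theorem, let $\kappa^{(m)}$ oscillate slowly between two non-parallel vectors, and note that $n(t)$ takes every large integer value. \qed

\end{document}
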